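\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\II}{\mathrm{II}}
\newcommand{\mc}{\mathrm H}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\nt}{\nabla_{\!\partial}}
\newcommand{\sph}{\mathbb S^{n-1}}

\title{A logarithmic Brascamp--Lieb inequality without symmetry}
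\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Brascamp--Lieb variance inequality with a sharp remainder
for every smooth potential with positive-definite Hessian.
Neither the measure nor the test function is assumed to be even.
The remainder is built from the centroids of the sublevel bodies and
involves one translation for each level.
For even data it contains Kolesnikov's rank-one correction of the
Hessian, and a second term also recovers the radial inequality of
Cordero-Erausquin and Rotem.
We determine all equality functions of the rank-one form, and we show
that the translations cannot be replaced by a single one, even when
all sublevel bodies have the same centroid.
The proof combines an exact identity on each level set with the
centered logarithmic Brunn--Minkowski inequality of Liu, Sun, and Xiong.
\end{abstract}

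\section{Introduction}
\label{sec:introduction}

Let $n\geq2$, and let $V\in C^\infty(\R^n)$ satisfy $D^2V>0$ and
$Z=\int e^{-V}\dd x<\infty$.
We place the minimum of $V$ at the origin $o$ and take $V(o)=0$.
Put $\dd\mu=Z^{-1}e^{-V}\dd x$.
For a symmetric matrix $M$ we abbreviate $\langle M\xi,\xi\rangle$
to $M[\xi]$. The Brascamp--Lieb inequality \cite{BL} reads
\begin{equation}\label{eq:BL}
 \Var_\mu f\leq\E_0(f):=\int_{\R^n}(D^2V)^{-1}[\nabla f]\dd\mu.
\end{equation}
It is a functional counterpart of the Brunn--Minkowski inequality;
see Bobkov and Ledoux \cite{BoL}, and Colesanti \cite{C} for the
boundary version.

Kolesnikov \cite[Theorem 1.1]{K} found the corresponding counterpart
of the logarithmic Brunn--Minkowski inequality of B\"or\"oczky,
Lutwak, Yang, and Zhang \cite{BLYZ}:
\begin{equation}\label{eq:K}
 \Var_\mu f\leq\int_{\R^n}
 \left(D^2V+\frac{\nabla V\otimes\nabla V}{\langle x,\nabla V\rangle}
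 \right)^{-1}[\nabla f]\dd\mu.
\end{equation}
His theorem has three hypotheses: $V$ is even, $f$ is even, and the
sublevel bodies of $V$ satisfy the local logarithmic
Brunn--Minkowski inequality.
The third is automatic by the proof of the symmetric logarithmic
Brunn--Minkowski conjecture in \cite{OAI}.
Evenness cannot simply be dropped. The functions
$\langle\xi,\nabla V\rangle$ are extremal in \eqref{eq:BL}, so they
violate \eqref{eq:K}.

The related matrix improvements of \eqref{eq:BL} also concern even
data. Cordero-Erausquin and Rotem \cite{CER} treat radial potentials,
and \cite{CKLR,KLR} treat homogeneous ones.
Cordero-Erausquin, Livshyts, and Rotem \cite{CELR} obtain an
improvement for general even potentials by a rotation argument.
Armeniakos, Kolesnikov, and Ulivelli \cite{AKU} consider functions of
a norm with pinched Hessian.
Without symmetry, there are refinements of other kinds, such as the
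dimensional inequalities of \cite{BGG} and the stability estimates
of \cite{MR}.

Theorem~\ref{thm:main} extends \eqref{eq:K} to a sharp inequality that
needs none of the three hypotheses. It also enlarges the correction
of the Hessian in the directions tangent to the level sets, and it
describes the equality functions.
We take from \cite{K} the idea of applying a boundary inequality on
each level and summing by the coarea formula.
The one-dimensional Brascamp--Lieb inequality used there is replaced
by an identity. This identity gives the equality cases, and it does
not require convexity of $V$.

\subsection{The geometric input}

Call a convex body $K$ \emph{regular} if its boundary is smooth and
has positive curvature. We write $\nu$ for the outer unit normal,
$\II$ for the Weingarten map, $\mc=\tr\II$, $\nt$ for the tangential
gradient, and $\dd S$ for surface measure.
If $b$ is the centroid of $K$, put
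$\varphi=\langle x-b,\nu\rangle>0$ on $\partial K$.
For $a\in H^1(\partial K)$, let
\[
 \G(a)=\int_{\partial K}\varphi^2\,\II^{-1}[\nt a]\dd S,\qquad
 \bar a=\frac1{n|K|}\int_{\partial K}a\varphi\dd S,
\]
and define
\begin{equation}\label{eq:lambda}
 \lambda(K)=\inf\left\{
 \frac{\G(a)}{\int_{\partial K}(a-\bar a)^2\varphi\dd S}:\
 a\text{ nonconstant},\ \int_{\partial K}a\nu\dd S=0\right\}.
\end{equation}
The form $\G$ on $L^2(\varphi\dd S)$ defines the
Hilbert--Brunn--Minkowski operator of $K-b$; see \cite{KM}, where it
is divided by $n-1$.
Its lowest eigenvalues are $0$, on the constants, and $n-1$, on the
functions $\langle\xi,\nu\rangle/\varphi$. The next one is $\lambda(K)$.
This number is affine invariant and equals $2n$ for ellipsoids.
By the min--max principle it is continuous under $C^2$ convergence
of the support functions of regular bodies.

We rely on one recent result, from a preprint of Liu, Sun, and Xiong
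\cite[Theorem 1.1]{LSX} that builds on \cite{OAI}.
If convex bodies $K,L$ in a space of dimension at least two have
their centroids at the origin, and $h_K,h_L$ are their support
functions, then
\begin{equation}\label{eq:LSX}
 \Bigl|\bigl\{x:\langle x,\theta\rangle\leq
 \sqrt{h_K(\theta)h_L(\theta)}\ \text{ for all unit }\theta\bigr\}\Bigr|^2
 \geq|K|\,|L|.
\end{equation}
Its infinitesimal form is $\lambda(K)\geq n$ for every regular $K$;
see Lemma~\ref{lem:local}.

\subsection{The main theorem}

Our test functions form the space
\[
 \D=\{f\in H^1_{\mathrm{loc}}(\R^n)\cap L^2(\mu):\E_0(f)<\infty\}.
\]
For $r>0$, let $b(r)$ be the centroid of $K_r=\{V\leq r\}$.
For $x\neq o$, set
\[
 \alpha=\langle x-b(V),\nabla V\rangle>0,\qquad
 P\xi=\xi-\frac{\langle\xi,\nabla V\rangle}{\alpha}\,(x-b(V)).
\]
Thus $P$ projects onto the tangent space of the level set along the
ray from its centroid.
Fix a continuous function $\gamma$ on $(0,\infty)$ with
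\begin{equation}\label{eq:gamma}
 0\leq\gamma(r)\leq\frac{\lambda(K_r)}n-1.
\end{equation}
The choice $\gamma=0$ is always allowed. Define
\begin{equation}\label{eq:matrices}
 M=\frac{\nabla V\otimes\nabla V}{\alpha}+\gamma(V)\,P^{\mathsf T}D^2V\,P,
 \qquad \V=D^2V+M,
\end{equation}
and $R=D^2V-D^2V\,\V^{-1}D^2V$.
Then $0\leq R\leq D^2V$, and $R$ increases with $\gamma$.
For $\gamma=0$, the rank-one inverse formula gives
\[
 R=\frac{\nabla V\otimes\nabla V}{\alpha+\beta},\qquad
 \beta=(D^2V)^{-1}[\nabla V].
\]

\begin{theorem}[A logarithmic Brascamp--Lieb inequality without symmetry]
\label{thm:main}
Let $f\in\D$ and $Y=(D^2V)^{-1}\nabla f$. Then
\begin{equation}\label{eq:main}
 \Var_\mu f+\inf_z\int_{\R^n}R[Y-z(V)]\dd\mu\leq\E_0(f),
\end{equation}
where the infimum runs over measurable $z:(0,\infty)\to\R^n$.
In particular,
\begin{equation}\label{eq:rank-one}
 \Var_\mu f+\inf_z\int_{\R^n}
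 \frac{\langle(D^2V)^{-1}\nabla f-z(V),\nabla V\rangle^2}
      {\langle x-b(V),\nabla V\rangle+
       \langle(D^2V)^{-1}\nabla V,\nabla V\rangle}\dd\mu
 \leq\E_0(f).
\end{equation}
A function $f\in\D$ gives equality in \eqref{eq:rank-one} if and only if
\begin{equation}\label{eq:extremals}
 f(x)=c_0+\langle c_1x+\xi,\nabla V(x)\rangle
\end{equation}
for some $c_0,c_1\in\R$ and $\xi\in\R^n$.
These functions also give equality in \eqref{eq:main}.
\end{theorem}

The infimum is explicit. By the coarea formula it can be taken on
each level separately, where the unique minimizer is
\begin{equation}\label{eq:minimizer}
 z_f(r)=\left(\int_{\partial K_r}R\,\frac{\dd S}{|\nabla V|}\right)^{-1}
 \int_{\partial K_r}RY\,\frac{\dd S}{|\nabla V|}.
\end{equation}
The matrix is invertible because the normals span $\R^n$.

\begin{corollary}[The matrix form]\label{cor:matrix}
If $f\in\D$ and $z_f=0$, then
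\begin{equation}\label{eq:matrix}
 \Var_\mu f\leq\E_\V(f):=\int_{\R^n}\V^{-1}[\nabla f]\dd\mu.
\end{equation}
One has $z_f=0$ and $b\equiv o$ whenever $V$ and $f$ are invariant
under a group $G\subset O(n)$ with no nonzero fixed vector.
\end{corollary}

Indeed, $R[Y]=(D^2V)^{-1}[\nabla f]-\V^{-1}[\nabla f]$, and in the
invariant case $G$ fixes $b(r)$ and $z_f(r)$.
For $G=\{\pm I\}$ and $\gamma=0$, inequality \eqref{eq:matrix} is
\eqref{eq:K}. Where $\gamma>0$, the correction $M$ has full rank.
For $V=v(|x|)$ we may take $\gamma=1$, and then
$M=v'(|x|)|x|^{-1}I$ is the correction of \cite{CER}.
The closing remark of \cite{K} points out that \eqref{eq:K} misses
this case and announces, without proof, an extension in this direction.

Section~\ref{sec:remarks} treats nonconvex potentials and log-concave
weights. It also asks whether $z$ may be taken constant.
This fails in general, even if $b\equiv o$, and holds for
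unconditional $V$ with $\nabla V\in L^2(\mu)$.
For general even $V$ we leave it open.

\section{Proof of the main theorem}
\label{sec:proof}

We begin with the boundary inequality that follows from
\eqref{eq:LSX}. We then attach to $f$ a vector field that moves each
sublevel body, and compute its energy on each level exactly.
Integration over the levels gives the inequality, and the terms
discarded in this step determine the equality functions.

\subsection{Volume variations}

For a regular body $K$ and $u,v\in H^1(\partial K)$, put
\[
 \B(u,v)=\int_{\partial K}
 \bigl(\langle\II^{-1}\nt u,\nt v\rangle-\mc uv\bigr)\dd S,\qquad
 \Q(u)=\B(u,u)+\frac1{|K|}\left(\int_{\partial K}u\dd S\right)^2.
\]
For smooth $g$ and $v$, the product rule gives
\begin{equation}\label{eq:product}
 \B(gv,gv)=\B(g^2v,v)+\int_{\partial K}v^2\,\II^{-1}[\nt g]\dd S.
\end{equation}
Orthogonal projection in $L^2(\dd S/\varphi)$ shows that each $u$ has
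a unique decomposition
\begin{equation}\label{eq:decomposition}
 u=\langle z,\nu\rangle+a\varphi,\qquad z\in\R^n,\qquad
 \int_{\partial K}a\nu\dd S=0,
\end{equation}
and that
$\int a^2\varphi\dd S=\min_{\zeta\in\R^n}
\int(u-\langle\zeta,\nu\rangle)^2\varphi^{-1}\dd S$.

\begin{lemma}\label{lem:local}
For a regular body $K$ and a smooth function $u$ on $\partial K$,
\begin{equation}\label{eq:Q}
 \Q(u)=\int_{\partial K}a^2\varphi\dd S+\G(a)
       -n\int_{\partial K}(a-\bar a)^2\varphi\dd S.
\end{equation}
Moreover, $\lambda(K)\geq n$.
\end{lemma}

\begin{proof}
We may assume that $K$ has centroid $o$.
The vectors $\II^{-1}\nt\langle z,\nu\rangle$ and $\II^{-1}\nt\varphi$
are the tangential parts of $z$ and $x$. Their tangential divergences
are $-\mc\langle z,\nu\rangle$ and $n-1-\mc\varphi$. Hence
\[
 \B(v,\langle z,\nu\rangle)=0,\qquad
 \B(v,\varphi)=-(n-1)\int_{\partial K}v\dd S.
\]
By \eqref{eq:product}, $\B(u,u)=\G(a)-(n-1)\int a^2\varphi\dd S$.
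Since $\int u\dd S=n|K|\bar a$ and $\int\varphi\dd S=n|K|$, we obtain
\eqref{eq:Q}.

Regard $u$ as a function on $\sph$ by the Gauss map, and write $h=h_K$.
For small $|t|$, the function $h+tu$ is the support function of a
regular body $L_t$. The variation formulas of \cite{C,KMPN} give
\begin{equation}\label{eq:second-variation}
 |L_t|\,|L_{-t}|=|K|^2-t^2|K|\,\Q(u)+O(t^4).
\end{equation}
The centroid $b_t$ of $L_t$ is smooth in $t$. Let $\zeta$ be its
derivative at zero, and put $m_t=(b_t+b_{-t})/2=O(t^2)$.
The geometric mean of the support functions of $L_t-b_t$ and
$L_{-t}-b_{-t}$ is, uniformly in $\theta$,
\[
 h-\langle m_t,\theta\rangle-\frac{t^2}2v+O(t^4),\qquad
 v=\frac{(u-\langle\zeta,\theta\rangle)^2}{h}.
\]
Let $\Lambda_t$ be the set on the left of \eqref{eq:LSX} for these two
bodies. Then $\Lambda_t+m_t$ lies in the body with support function
$h-t^2v/2+Ct^4$, whose volume is
$|K|-\frac{t^2}2\int v\dd S+O(t^4)$.
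Comparing \eqref{eq:LSX} with \eqref{eq:second-variation}, we find
\begin{equation}\label{eq:local}
 \Q(u)\geq\int_{\partial K}
 \frac{(u-\langle\zeta,\nu\rangle)^2}{\varphi}\dd S.
\end{equation}
The right-hand side is at least $\int a^2\varphi\dd S$.
By \eqref{eq:Q}, this proves $\lambda(K)\geq n$.
\end{proof}

\subsection{An identity on each level}

In this subsection we use only the following properties of the
smooth function $V$:
\begin{equation}\label{eq:class}
 V(o)=0,\quad D^2V(o)>0,\quad \nabla V\neq0\text{ off }o,\quad
 K_r\text{ is a regular body for all }r>0.
\end{equation}
The objects $\nu,\II,\mc,\varphi,\nt$ at a point $x\neq o$ refer to
the level set through $x$. Put $\psi=1/|\nabla V|$ and $A(r)=|K_r|$.
Then $\dd x=\psi\dd S\dd r$, $A'(r)=\int_{\partial K_r}\psi\dd S$,
and $\varphi=\alpha\psi$.

For tangent vectors $\tau,\tau'$, differentiation of
$\nabla V=\nu/\psi$ gives
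\begin{equation}\label{eq:hessian}
 \langle D^2V\tau,\tau'\rangle=\frac{\langle\II\tau,\tau'\rangle}{\psi},
 \qquad
 \langle D^2V\tau,\nu\rangle=-\frac{\langle\nt\psi,\tau\rangle}{\psi^2}.
\end{equation}
Consider the vector field $N=\psi\nu+\II^{-1}\nt\psi$, and put
$k=D^2V[N]$. By \eqref{eq:hessian}, $D^2V\,N$ is normal to the level
set. Therefore
\begin{equation}\label{eq:N}
 \partial_NV=1,\qquad D^2V\,N=k\nabla V,\qquad
 \partial_N\nu=0,\qquad\partial_N\psi=-k\psi.
\end{equation}
For a smooth function $v$, the divergence theorem for $v\nu$ yields
\begin{equation}\label{eq:area}
 \frac{\dd}{\dd r}\int_{\partial K_r}v\dd S
 =\int_{\partial K_r}(\partial_\nu v+\mc v)\psi\dd S
 =\int_{\partial K_r}\partial_Nv\dd S-\B(v,\psi).
\end{equation}

Given a smooth function $f$, define
\begin{equation}\label{eq:fields}
 c(r)=\frac{e^r}{A(r)}\int_{K_r}fe^{-V}\dd x,\qquad
 g=f-c(V),\qquad u=g\psi,\qquad W=u\nu+\II^{-1}\nt u,
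\end{equation}
and
\[
 \Theta(r)=e^{-r}\left(\int_{\partial K_r}g^2\psi\dd S-A(r)c(r)^2\right).
\]

\begin{lemma}\label{lem:identity}
The vector $\nabla f-D^2V\,W$ is normal to the level sets, and for
every $r>0$,
\begin{equation}\label{eq:identity}
 \int_{\partial K_r}
 \bigl(2\langle\nabla f,W\rangle-D^2V[W]-f^2\bigr)\psi\dd S
 =\Q(u)+A\,(c')^2+e^r\Theta'.
\end{equation}
\end{lemma}

\begin{proof}
We have $W=gN+\psi\,\II^{-1}\nt g$ and $\nt g=\nt f$.
The first assertion follows from \eqref{eq:hessian} and \eqref{eq:N}.
The same formulas give
\[
 2\langle\nabla g,W\rangle-D^2V[W]
 =2g\,\partial_Ng-kg^2+\psi\,\II^{-1}[\nt g].
\]
Let $F(r)=\int_{\partial K_r}g^2\psi\dd S$.
Apply \eqref{eq:area} to $v=g^2\psi$, and then use \eqref{eq:N} and
\eqref{eq:product}:
\begin{align*}
 F'&=\int_{\partial K_r}(2g\,\partial_Ng-kg^2)\psi\dd S-\B(u,u)
     +\int_{\partial K_r}\psi^2\,\II^{-1}[\nt g]\dd S\\
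   &=\int_{\partial K_r}
     \bigl(2\langle\nabla g,W\rangle-D^2V[W]\bigr)\psi\dd S-\B(u,u).
\end{align*}
The definition of $c$ gives
$(Ace^{-r})'=e^{-r}\int_{\partial K_r}f\psi\dd S$, that is,
\[
 \int_{\partial K_r}u\dd S=A\,(c'-c).
\]
Also $\langle\nabla f,W\rangle=\langle\nabla g,W\rangle+c'g$ and
$f^2=g^2+2cg+c^2$. Hence the left-hand side of \eqref{eq:identity} is
\[
 F'-F+\B(u,u)+2A\,(c'-c)^2-A'c^2.
\]
The right-hand side has the same value, because
$\Q(u)=\B(u,u)+A\,(c'-c)^2$ and
$e^r\Theta'=F'-F-A'c^2-2Acc'+Ac^2$.
\end{proof}

We now bring in the matrix $M$. On each level, decompose
$u=\langle z(r),\nu\rangle+a\varphi$ as in \eqref{eq:decomposition},
and put $T=\varphi\,\II^{-1}\nt a$. Then $W=z+a(x-b)+T$. Define
\[
 W_\gamma=z+a(x-b)+\frac{T}{1+\gamma}=W-\frac{\gamma}{1+\gamma}T.
\]
Since $T$ is tangent and $\nabla f-D^2V\,W$ is normal,
\[
 2\langle\nabla f,W_\gamma\rangle-D^2V[W_\gamma]
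 =2\langle\nabla f,W\rangle-D^2V[W]
  -\frac{\gamma^2}{(1+\gamma)^2}D^2V[T].
\]
Since $P(x-b)=0$ and $PT=T$,
\[
 M[W_\gamma-z]=a^2\alpha+\frac{\gamma}{(1+\gamma)^2}D^2V[T].
\]
By \eqref{eq:hessian}, $\int_{\partial K_r}D^2V[T]\psi\dd S=\G(a)$.
Combining these formulas with \eqref{eq:Q} and \eqref{eq:identity},
we arrive at
\begin{equation}\label{eq:master}
 \int_{\partial K_r}\bigl(2\langle\nabla f,W_\gamma\rangle
 -D^2V[W_\gamma]-M[W_\gamma-z]-f^2\bigr)\psi\dd S
 =\delta(r)+e^r\Theta'(r),
\end{equation}
where
\begin{equation}\label{eq:delta}
 \delta(r)=A\,(c')^2+\left(\frac{\G(a)}{1+\gamma}
 -n\int_{\partial K_r}(a-\bar a)^2\varphi\dd S\right).
\end{equation}
The expression in parentheses is nonnegative by \eqref{eq:lambda}
and \eqref{eq:gamma}.

It remains to control $\Theta$ at the endpoints.
For small $r$, the diameter of $K_r$ is $O(\sqrt r)$.
Thus $c(r)=f(o)+O(\sqrt r)$ and $\Theta(r)\leq CrA'(r)$.
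Since $A'$ is integrable near zero, $\liminf_{r\to0}rA'(r)=0$.
If $\int_{K_s}fe^{-V}\dd x=0$, then $c(s)=0$. In that case
\begin{equation}\label{eq:endpoints}
 \liminf_{r\to0}\Theta(r)\leq0\leq\Theta(s).
\end{equation}

\subsection{Proof of the inequality}

We return to the assumption $D^2V>0$.
For $w,z\in\R^n$, completing the square in $w$ gives
\begin{equation}\label{eq:square}
 2\langle\nabla f,w\rangle-D^2V[w]-M[w-z]
 =D^2V[Y]-R[Y-z]-\V^{-1}[\omega],
\end{equation}
where $\omega=\nabla f-D^2V\,w-M(w-z)$.
Indeed, both sides have gradient $2\omega$ in $w$, and they agree at
$w=z$. From now on, $\omega$ denotes this vector for $w=W_\gamma$ and
$z=z(V)$. For a compact interval $J\subset(0,\infty)$, put
\[
 \rho_f(r)=\min_{\zeta\in\R^n}\int_{\partial K_r}R[Y-\zeta]\psi\dd S,
 \qquad
 \mathcal S_J(f)=\int_J\left(\delta(r)+
 \int_{\partial K_r}\V^{-1}[\omega]\psi\dd S\right)e^{-r}\dd r.
\]

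Let $J\subset(0,s)$, and let $f$ be smooth with
$\int_{K_s}fe^{-V}\dd x=0$.
Insert \eqref{eq:square} into \eqref{eq:master}, multiply by $e^{-r}$,
and integrate over $[r_j,s]$, where $r_j\to0$ realizes the lower limit
in \eqref{eq:endpoints}. Monotone convergence gives
\begin{equation}\label{eq:truncated}
 \int_{K_s}f^2e^{-V}\dd x+\int_0^s\rho_f(r)e^{-r}\dd r+\mathcal S_J(f)
 \leq\int_{K_s}(D^2V)^{-1}[\nabla f]\,e^{-V}\dd x.
\end{equation}

Every term in \eqref{eq:truncated} is a continuous quadratic form on
$H^1(K_s)$. For the second term this follows from $0\leq R\leq D^2V$.
For the third, restrict to the levels in $J$.
By \eqref{eq:fields} and \eqref{eq:decomposition}, the functions
$c,u,z,a$ depend linearly and continuously on $f$ in the $H^1$ norms,
and $\omega$ does so in the $L^2$ norm.
Hence \eqref{eq:truncated} holds for all $f\in H^1(K_s)$ with
$\int_{K_s}fe^{-V}\dd x=0$.

Now let $f\in\D$ have mean zero.
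Apply \eqref{eq:truncated} to $f$ minus its $\mu$-average over $K_s$.
This average tends to zero as $s\to\infty$, so
\begin{equation}\label{eq:refined}
 \Var_\mu f+\frac1Z\int_0^\infty\rho_f(r)e^{-r}\dd r
 +\frac1Z\,\mathcal S_J(f)\leq\E_0(f).
\end{equation}
The second term is the infimum in \eqref{eq:main}, and the third is
nonnegative. This proves \eqref{eq:main}, and $\gamma=0$ gives
\eqref{eq:rank-one}.\qed

\subsection{Equality and sharpness}
\label{sec:equality}

Take $\gamma=0$. Since $R$ increases with $\gamma$, equality in
\eqref{eq:rank-one} implies equality in \eqref{eq:main}.

\begin{proof}[Necessity of \eqref{eq:extremals}]
Let $f\in\D$ have mean zero and give equality in \eqref{eq:rank-one}.
By \eqref{eq:refined}, $\mathcal S_J(f)=0$ for every $J$.
Thus $c$ is constant, $\omega=0$ almost everywhere, and
\begin{equation}\label{eq:null}
 \G(a)=n\int_{\partial K_r}(a-\bar a)^2\varphi\dd S
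 \quad\text{for almost every }r.
\end{equation}
Here $\omega=\nabla f-D^2V\,W-a\nabla V$.
By \eqref{eq:N}, $\langle\omega,N\rangle=\partial_Nf-kg-a$. Hence
\begin{equation}\label{eq:ODE}
 \partial_Nu=\psi(\partial_Nf-c'-kg)=\psi a.
\end{equation}

Use $(r,\theta)=(V,\nu)\in(0,\infty)\times\sph$ as coordinates on
$\R^n\setminus\{o\}$. By \eqref{eq:N}, $\partial_N=\partial_r$.
Since $u\in H^1_{\mathrm{loc}}$, the curve $r\mapsto u(r,\cdot)$ is
locally absolutely continuous in $L^2(\sph)$.
The map $u(r,\cdot)\mapsto a(r,\cdot)$ defined by
\eqref{eq:decomposition} is a linear operator on $L^2(\sph)$ whose
norm is locally bounded in $r$.
Therefore \eqref{eq:ODE} is a linear ordinary differential equation in
this space. By Gronwall's lemma, a solution is determined by its value
on one level. The functions
\[
 u_*=\langle c_1x+\xi,\nu\rangle
\]
are solutions, since for them $a=c_1$ and $\partial_Nu_*=c_1\psi$.

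As $r\to0$, the functions $V(\sqrt r\,x)/r$ converge to
$D^2V(o)[x]/2$, locally uniformly with all derivatives.
So $r^{-1/2}K_r$ converges smoothly to an ellipsoid, and
$\lambda(K_r)\to2n$.
Choose $r_0$ such that $\lambda(K_{r_0})>n$ and \eqref{eq:null} holds.
Then $a$ is constant on $\partial K_{r_0}$, so $u$ agrees there with
some $u_*$. By uniqueness, $u=u_*$ on all levels.
This gives $f=c+u/\psi=c+\langle c_1x+\xi,\nabla V\rangle$.
\end{proof}

\begin{proof}[Sufficiency of \eqref{eq:extremals}]
Let $w=c_1x+\xi$, and suppose that $f=\langle w,\nabla V\rangle\in\D$.
Then $Y=w+c_1(D^2V)^{-1}\nabla V$, and therefore
\[
 R\bigl(Y-c_1b(V)-\xi\bigr)=c_1\nabla V.
\]
Since $\int_{\partial K_r}\nu\dd S=0$, formula \eqref{eq:minimizer}
gives
\begin{equation}\label{eq:z-extremal}
 z_f(r)=c_1b(r)+\xi.
\end{equation}
The remainder has density $c_1^2(\alpha+\beta)$, while the energy has
density $D^2V[w]+2c_1f+c_1^2\beta$.
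The coarea formula gives $\int\alpha\dd\mu=n$ and $\int f\dd\mu=nc_1$.
So the energy minus the remainder equals $\int D^2V[w]\dd\mu+nc_1^2$.

On the other hand, the divergence theorem for $fwe^{-V}$ gives
\[
 \int_{K_s}\bigl(D^2V[w]+(n+1)c_1f-f^2\bigr)e^{-V}\dd x
 =e^{-s}\int_{\partial K_s}f^2\psi\dd S.
\]
The right-hand side is integrable in $s$, so it tends to zero along a
sequence $s_j\to\infty$.
Thus $\int D^2V[w]\dd\mu+nc_1^2=\Var_\mu f$, as required.
This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

For $c_1\neq0$ the remainder is positive. Its coefficient one is
therefore optimal for each individual potential with
$\langle x,\nabla V\rangle\in\D$.
For even $V$, the only even functions in $\D$ that give equality in
\eqref{eq:K} are $c_0+c_1\langle x,\nabla V\rangle$.
This is the converse of \cite[Proposition 2.1]{K} on $\D$.

\section{Additional remarks}
\label{sec:remarks}

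\subsection{Nonconvex potentials}

The matrix form needs only the positivity of the corrected Hessian.

\begin{proposition}\label{prop:nonconvex}
Let $V$ be a smooth function satisfying \eqref{eq:class}, with $e^{-V}$
integrable. Assume that $V$ is invariant under a group $G\subset O(n)$
with no nonzero fixed vector, and that $\V>0$ away from $o$.
Then \eqref{eq:matrix} holds for every $G$-invariant
$f\in H^1_{\mathrm{loc}}\cap L^2(\mu)$.
In the condition \eqref{eq:gamma}, the infimum \eqref{eq:lambda} may be
restricted to $G$-invariant functions.
\end{proposition}

\begin{proof}
For smooth invariant $f$, uniqueness in \eqref{eq:decomposition} shows
that $z=0$ and that $a$ is invariant. Hence $\delta\geq0$.
The integrand in \eqref{eq:master} is at most
$(\V^{-1}[\nabla f]-f^2)\psi$. By \eqref{eq:endpoints},
\[
 \int_{K_s}f^2e^{-V}\dd x\leq\int_{K_s}\V^{-1}[\nabla f]\,e^{-V}\dd x
 \quad\text{if}\quad\int_{K_s}fe^{-V}\dd x=0.
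\]
The matrix $\V^{-1}$ is bounded on $K_s$, since $\V\geq D^2V>0$ near $o$.
Radial mollification extends the inequality to invariant
$f\in H^1_{\mathrm{loc}}$. Now let $s\to\infty$ as before.
\end{proof}

\subsection{Log-concave weights}

The inequalities of \cite{CER,AKU} allow an additional even
log-concave factor in the measure.
Inequality \eqref{eq:rank-one} allows such a factor without evenness.

\begin{proposition}\label{prop:weights}
Let $V$ be as in Theorem~\ref{thm:main}, and let $U\in C^\infty(\R^n)$
be convex, with $e^{-V-U}$ integrable.
Then \eqref{eq:rank-one} remains true when $\mu$ has density
proportional to $e^{-V-U}$ and $b(r)$ is the centroid of the measure
$e^{-U}\dd x$ on $K_r$.
\end{proposition}

\begin{proof}
Replace $\dd x$, $\dd S$, and $\mc$ by $e^{-U}\dd x$, $e^{-U}\dd S$, and
$\mc-\partial_\nu U$, also in volumes and centroids.
Formulas \eqref{eq:product} and \eqref{eq:area} are unchanged, and
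therefore so are Lemma~\ref{lem:identity} and \eqref{eq:endpoints}.
The variation formula \eqref{eq:second-variation} also remains valid
\cite{KMPN}.

We check \eqref{eq:local}, first for the weight $p=(1-U/m)^m$.
Take a closed ball $B$ containing $K$ in its interior and a positive
integer $m>\max_BU$. The set
\[
 \Omega=\{(x,y)\in B\times\R^m:|y|\leq1-U(x)/m\}
\]
is convex. In the notation of Lemma~\ref{lem:local}, with centroids
taken for the weight $p$, the body $\Omega\cap(L_t\times\R^m)$ has
centroid $(b_t,0)$ and volume proportional to $\int_{L_t}p\dd x$.
Apply \eqref{eq:LSX} to the centered translates of these bodies for $t$
and $-t$. The resulting set lies in $\Lambda_t\times\R^m$.
By the arithmetic--geometric mean inequality it also lies in
$\Omega-(m_t,0)$. Hence
\[
 \left(\int_{\Lambda_t+m_t}p\dd x\right)^2
 \geq\int_{L_t}p\dd x\int_{L_{-t}}p\dd x.
\]
Expansion in $t$ gives \eqref{eq:local} for the weight $p$.
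As $m\to\infty$, $p\to e^{-U}$ in $C^1(B)$, and we obtain
\eqref{eq:local} for $e^{-U}$.

On each level, let $z(r)$ be the vector $\zeta$ in \eqref{eq:local}.
For $\gamma=0$ we have
$M[W-z]\psi=(u-\langle z,\nu\rangle)^2/\varphi$.
By \eqref{eq:identity}, the left-hand side of \eqref{eq:master}, with
$W_\gamma=W$, is at least $e^r\Theta'$.
The proof of \eqref{eq:refined} now applies with $\mathcal S_J$ omitted.
\end{proof}

\subsection{A limitation of constant translations}

Let $\gamma=0$. It is natural to ask for the stronger inequality
\begin{equation}\label{eq:constant}
 \Var_\mu f+\inf_{z\in\R^n}\int_{\R^n}
 \frac{\langle Y-z,\nabla V\rangle^2}{\alpha+\beta}\dd\mu
 \stackrel{?}{\leq}\E_0(f)\qquad(f\in\D).
\end{equation}
If $\langle x,\nabla V\rangle\in\D$, this function gives equality in
\eqref{eq:rank-one}, and by \eqref{eq:z-extremal} its unique minimizer
is $z=b$. So \eqref{eq:constant} fails for such $V$ unless $b$ is constant.
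A constant centroid is not sufficient.

\begin{proposition}\label{prop:counterexample}
There is a potential on $\R^3$, as in Theorem~\ref{thm:main}, for which
$b\equiv o$ and \eqref{eq:constant} fails.
\end{proposition}

\begin{proof}
For every real $a$ we have
$M[w-z]\geq2a\langle w-z,\nabla V\rangle-a^2\alpha$.
Insert this into \eqref{eq:square} and maximize over $w$.
It follows that \eqref{eq:constant} implies
\begin{equation}\label{eq:dual}
 \Var_\mu f\leq\int_{\R^n}
 \bigl((D^2V)^{-1}[\nabla f-a\nabla V]+a^2\alpha\bigr)\dd\mu
\end{equation}
for every function $a$ with $\int a\nabla V\dd\mu=0$.

Write $x=(x_1,x_2,t)$ and $e=(0,0,1)$.
Let $\theta_1,\dots,\theta_4$ be the vectors $(\pm1,0,-1)$ and
$(0,\pm1,1)$. They define the tetrahedron
\[
 L=\{x:\langle\theta_i,x\rangle\leq1\text{ for all }i\}
  =\{|x_1|\leq1+t,\ |x_2|\leq1-t\},
\]
with facets $F_i$. Fix a small $\varepsilon>0$, and put
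\[
 v(t)=\frac{\sqrt{t^2+\varepsilon^2}}{|\log\varepsilon|^{1/2}},\qquad
 \Phi_i=e^{q(\langle\theta_i,x\rangle-1)},\qquad
 V_q=v(t)+\sum_{i=1}^4\Phi_i.
\]
Up to an additive constant, $V_q$ is a potential as in
Theorem~\ref{thm:main}. It is invariant under the sign changes of $x_1$
and $x_2$, and under $(x_1,x_2,t)\mapsto(x_2,x_1,-t)$. Hence $b\equiv o$.
Suppose that \eqref{eq:constant} holds for all these potentials.

Let $f=f(t)$ be odd, equal to $0$ on $[0,\varepsilon]$, equal to $1$ on
$[\sqrt\varepsilon,\infty)$, and affine in $\log t$ in between.
Since $D^2V_q=v''e\otimes e+q^2\sum\Phi_i\,\theta_i\otimes\theta_i$, the
Cauchy--Schwarz inequality bounds the integrand of \eqref{eq:dual} by
\[
 \frac{(f'-av')^2}{v''}+a^2tv'
 +a^2\sum_i\bigl(1+q\langle\theta_i,x\rangle\bigr)\Phi_i.
\]
Let $q\to\infty$. The density of the measure $\mu_q$ associated with
$V_q$ converges, with an exponentially decaying majorant, to that of
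$\dd\mu_\infty=Z_\infty^{-1}e^{-v}\mathbf 1_L\dd x$.
The substitution $s=q(\langle\theta_i,x\rangle-1)$ and the identity
$\int_\R e^{s-e^s}\dd s=1$ show that
\[
 q\Phi_i\dd\mu_q\longrightarrow
 \dd\sigma_i:=Z_\infty^{-1}|\theta_i|^{-1}e^{-v}\dd S|_{F_i}
\]
against continuous functions of polynomial growth.

Let $a$ be bounded and continuous, with
\begin{equation}\label{eq:constraint}
 e\int av'\dd\mu_\infty+\sum_i\theta_i\int a\dd\sigma_i=0.
\end{equation}
Then $\xi_q=\int a\nabla V_q\dd\mu_q\to0$.
Since $\int x\otimes\nabla V_q\dd\mu_q=I$, we may apply \eqref{eq:dual}
to $a-\langle\xi_q,x\rangle$. In the limit,
\begin{equation}\label{eq:limit}
 \Var_{\mu_\infty}f\leq
 \int\left(\frac{(f'-av')^2}{v''}+a^2tv'\right)\dd\mu_\infty
 +\sum_i\int a^2\dd\sigma_i.
\end{equation}
By density, \eqref{eq:limit} holds for all
$a\in L^2(\mu_\infty+\sum\sigma_i)$ that satisfy \eqref{eq:constraint}.

The measures $\sigma_i$ have a common mass $m$, and
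$\sum\langle\theta_i,e\rangle\theta_i=4e$.
Take $a=f'/v'$ inside $L$, and
$a=-\langle\theta_i,e\rangle(4m)^{-1}\int f'\dd\mu_\infty$ on $F_i$.
Then \eqref{eq:constraint} holds, and \eqref{eq:limit} becomes
\[
 \Var_{\mu_\infty}f\leq\int\frac{t\,(f')^2}{v'}\dd\mu_\infty
 +\frac1{4m}\left(\int f'\dd\mu_\infty\right)^2.
\]
Finally, let $\varepsilon\to0$. The first integral is
$O(|\log\varepsilon|^{-1/2})$.
Since $v\to0$ uniformly on $L$, the density of $t$ converges uniformly
to $\frac34(1-t^2)$ on $[-1,1]$.
Thus $\Var_{\mu_\infty}f\to1$ and $\int f'\dd\mu_\infty\to3/2$.
Also $4m\to|L|^{-1}\int_{\partial L}\langle x,\nu\rangle\dd S=3$.
We obtain $1\leq3/4$, a contradiction.
\end{proof}

In the presence of coordinate reflections the answer is positive.
The decomposition by parity used below is a standard device; see
\cite{BCE} and \cite[Section 8]{CKLR}.
A related boundary inequality for unconditional bodies is proved in
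\cite{HI}.

\begin{proposition}\label{prop:unconditional}
If $V$ is even in each coordinate, then every $f\in\D$ satisfies
\begin{equation}\label{eq:unconditional}
 \Var_\mu f\leq\E_\V(f)+\sum_{j=1}^n
 \left(\int_{\R^n}f\sgn(x_j)\dd\mu\right)^2.
\end{equation}
If also $\nabla V\in L^2(\mu)$, then \eqref{eq:constant} holds.
\end{proposition}

\begin{proof}
Write $f=\sum_Sf_S$, where $S\subset\{1,\dots,n\}$ and $f_S$ is odd in
$x_j$ for $j\in S$ and even in the other coordinates.
The summands are orthogonal for $\Var_\mu$ and for $\E_\V$.
If $|S|$ is even, apply \eqref{eq:matrix} to $f_S$.
If $|S|$ is odd, choose $j\in S$ and apply it to $f_S\sgn(x_j)$.
This function is even, and it belongs to $\D$ because $f_S$ has zero
trace on $\{x_j=0\}$. It has the same $L^2$ norm and energy as $f_S$.
Its mean is zero if $|S|\geq3$, and is $\int f\sgn(x_j)\dd\mu$ if
$S=\{j\}$. Summation gives \eqref{eq:unconditional}.

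If $\nabla V\in L^2(\mu)$, the divergence identity in
Section~\ref{sec:equality} shows that the functions
$\langle\xi,\nabla V\rangle$ belong to $\D$ and give equality in
\eqref{eq:BL}. Adding one of them to $f$ changes neither
$\E_0(f)-\Var_\mu f$ nor the infimum in \eqref{eq:constant}.
The matrix $\bigl(\int\partial_iV\sgn(x_j)\dd\mu\bigr)_{ij}$ is diagonal
and positive-definite, so we can choose $\xi$ to make the sum in
\eqref{eq:unconditional} vanish. Then \eqref{eq:constant} follows by
taking $z=0$.
\end{proof}

We do not know whether \eqref{eq:constant} holds for every even potential.

\end{document}
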